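\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pf}{\noindent\underline{\sl Pf}\\ \indent}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Myers theorem for compact Ricci solitons}
\author{Claude}
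\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the diameter of a compact shrinking Ricci soliton of any dimension by a power of the inverse volume of one ball, centered at a maximum of the potential.
Under this single hypothesis, sequences of solitons subconverge to compact limits, and in dimension 4 only finitely many diffeomorphism types occur.
The proof rests on a curvature estimate that holds on each time slice of any closed Ricci flow, collapsed or not.
\end{abstract}

\section{Introduction}

A gradient shrinking Ricci soliton is a triple $(\SSS,g,f)$, made of a Riemannian manifold and a function on it, for which
\begin{equation}
\Ric+\nabla^2f=\tfrac12\,g. \label{EqnSoliton}
\end{equation}
In this paper all manifolds are closed and connected, of dimension $n\ge3$.
The scalar curvature $R$ of a shrinking soliton is then positive, and the potential can be normalized by
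\begin{equation}
R+|\nabla f|^2=f. \label{EqnAux}
\end{equation}

If $f$ is constant the metric is Einstein, and Myers' theorem bounds its diameter.
For this reason the convergence theory of positive Einstein manifolds needs only one hypothesis.
A lower volume bound gives compact limits with singularities in codimension 4, and finitely many diffeomorphism types in dimension 4 \cite{And} \cite{BKN} \cite{CN}.
Our aim is a theorem of the same shape for solitons.

The missing ingredient is the diameter bound, which was simply assumed in \cite{CS} \cite{XZ} \cite{ZZ}.
Weber \cite{Web} obtained pointed orbifold limits without it.
He assumed instead two-sided bounds on volume, a bound on $\int|\Rm|^{n/2}$ (or on the Euler characteristic if $n=4$), and a bound on an auxiliary constant $C_1$, which in our normalization is twice the mean of $f$.
With volume and $C_1$ bounded, he showed that bounding the diameter amounts to bounding the volumes of all unit balls from below.
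Later work \cite{HM1} \cite{HM2} \cite{LLW} \cite{HLW} produced pointed limits from a lower entropy bound alone, but such limits do not see the region far from the minimum of $f$.
Munteanu and Wang \cite{MW} asked whether limits of compact solitons stay compact, and bounded the diameter in terms of $n$ and the injectivity radius.

We show that the volume of one ball is enough, provided it is centered at the {\it maximum} of $f$.
As in \cite{Web}, write $\VR B(x,r)=r^{-n}\Vol B(x,r)$.

\begin{theorem}\label{ThmMyers}
Let $(\SSS^n,g,f)$ be a compact shrinking soliton, and let $q$ be a maximum point of $f$. Then for every $r>0$,
\[
\diam\SSS+\sqrt{\max f}\;\le\;\frac{C(n)}{r\,\big(\VR B(q,r)\big)^4}.
\]
\end{theorem}

\begin{corollary}\label{CorInj}
Every compact shrinking soliton satisfies
\[
\diam\SSS\le\frac{C(n)}{\inj\SSS}\qquad\text{and}\qquad\Vol\SSS\le C(n)\,(\diam\SSS)^{n-\frac12}.
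\]
\end{corollary}

The first inequality makes the Munteanu-Wang bound linear in $1/\inj\SSS$.
The second improves, for compact solitons, the Euclidean volume bound of \cite{CZ} \cite{HM1}.

Let $\mathfrak S^n(v)$ be the set of compact $n$-dimensional shrinking solitons with $\Vol B(q,1)\ge v$ at some maximum point $q$ of $f$.

\begin{theorem}\label{ThmConvergence}
Let $v>0$. Every sequence in $\mathfrak S^n(v)$ has a subsequence with a compact Gromov-Hausdorff limit.
Off a closed set of codimension at least 4, the limit is an $n$-dimensional shrinking soliton and the convergence is smooth.
If $n=4$ the limit is an orbifold with finitely many singular points, and $\mathfrak S^4(v)$ contains only finitely many diffeomorphism types.

Conversely, any family of shrinking solitons with diameter bounded above and volume bounded below lies in some $\mathfrak S^n(v)$.
\end{theorem}

In particular, in dimension 4 all the hypotheses of \cite{Web} follow from the one inequality $\Vol B(q,1)\ge v$.

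These results come from an estimate for general Ricci flows.
On a Riemannian manifold define the {\it regularity scale}
\[
\varrho(x)=\sup\big\{s>0\;:\;|\Rm|\le s^{-2}\text{ on }B(x,s)\text{ and }\inj(x)\ge s\big\}.
\]

\begin{theorem}\label{ThmFlow}
Let $g(t)$, $t_0-r^2\le t\le t_0$, be any Ricci flow on a closed $n$-manifold. At time $t_0$, every ball $B$ of radius $r$ satisfies
\[
\int_B|\Rm|^{1/4}\;\le\;\int_B\min(\varrho,r)^{-1/2}\;\le\;C(n)\,r^{n-\frac12}.
\]
\end{theorem}

No noncollapsing is assumed here.
It matters for theorem \ref{ThmMyers} that the estimate holds at a single time, since the region near $q$ survives only briefly under the flow.

{\bf Remark}. If the pointed Nash entropy is bounded below, much better exponents are known.
Bamler \cite{Bam1} \cite{Bam2} controls $|\Rm|$ in $L^{1-\epsilon}$ on time slices, and $L^1$ is reached in \cite{L1}; see \cite{LW} for the case of solitons.
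The constants there depend on the entropy, and we use Bamler's theorem only at scales where the entropy is bounded by a dimensional constant.
Together with lemma \ref{LemmaScale} his theorem would already give some diameter bound on $\mathfrak S^n(v)$.
The polynomial bound needs the analysis of collapsed scales in section \ref{SectionVolume}.

{\bf Remark}. We measure the size of a set by the mutual information between a random point of the set and its position after running the conjugate heat flow.
Differentiating this quantity is a standard device in information theory \cite{CT} \cite{GSV}.
A Fisher metric of the heat kernel, taken in the basepoint variable, is used in \cite{Ge} \cite{CK}.
Our tensor $G$ is a relative of it, taken in the other variable.
The principle that collapse lowers dimension goes back, for lower Ricci bounds, to Cheeger and Colding \cite{CC}.

{\bf Remark}. We do not claim that the exponents are optimal.
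The proof of theorem \ref{ThmFlow} allows $\frac12$ to be replaced by any positive number below $n-\sqrt{n(n-1)}$, and thin flat tori rule out numbers above $1$.
Nor do we decide whether a lower entropy bound, which concerns the ball at the {\it minimum} of $f$, controls the diameter.

{\bf Organization}. Section \ref{SectionSolitons} shows that $\varrho$ is small near the maximum of $f$.
Section \ref{SectionVolume}, the main part of the paper, bounds the size of the collapsed part of a time slice.
Section \ref{SectionRegularity} combines this with Bamler's estimate to prove theorem \ref{ThmFlow}.
The results on solitons are deduced in section \ref{SectionConvergence}.
The letters $c$, $C$ denote positive constants that depend only on $n$.

\section{Compact Ricci Solitons}\label{SectionSolitons}

Put $f_{\max}=f(q)$.
By (\ref{EqnAux}) the function $\sqrt f$ is $\frac12$-Lipschitz.
At a critical point we have $f=R=\frac n2-\triangle f$, so $\min f\le\frac n2\le f_{\max}$.
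If $p$ is a minimum point, then $f(x)\ge\frac14(\dist(p,x)-5n)_+^2$ by \cite{CZ} and lemma 2.1 of \cite{HM1}. Hence
\begin{equation}
c\sqrt{f_{\max}}-C\;\le\;\diam\SSS\;\le\;C\sqrt{f_{\max}}. \label{IneqDiam}
\end{equation}

The soliton generates the Ricci flow $g(t)=(1-t)\psi_t^*g$ for $-\infty<t<1$, where $\psi_0$ is the identity and $\partial_t\psi_t=(1-t)^{-1}\nabla f\circ\psi_t$.
Its scalar curvature is $R(x,t)=(1-t)^{-1}R(\psi_t(x))$.

\begin{lemma}[The regularity scale near the maximum]\label{LemmaScale}
At every point of a compact shrinking soliton,
\[
\varrho(x)^2\;\le\;C\,\frac{1+f_{\max}-f(x)}{f_{\max}}.
\]
\end{lemma}
\Pf
Let $\rho<\varrho(x)$.
For a small dimensional constant $c$, the ball $B(x,c\rho)$ has nearly Euclidean volume and curvature at most $\rho^{-2}$.
Perelman's pseudolocality theorem (\cite{Per}, theorem 10.3) therefore provides $\epsilon=\epsilon(n)>0$ such that
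\begin{equation}
R(x,t)\le C\rho^{-2}\qquad\text{for }0\le t\le\epsilon\rho^2, \label{IneqPseudo}
\end{equation}
as long as $\epsilon\rho^2<1$.
Since $R(x,t)\ge(1-t)^{-1}\min R$ tends to infinity as $t\to1$, the number $\epsilon\rho^2$ cannot approach $1$.
So $\epsilon\varrho(x)^2<1$, and (\ref{IneqPseudo}) holds for all $\rho<\varrho(x)$.

By (\ref{EqnAux}),
\[
\frac{d}{dt}\Big((1-t)f(\psi_t(x))\Big)=\big(|\nabla f|^2-f\big)(\psi_t(x))=-(1-t)R(x,t).
\]
Integrating over $[0,\epsilon\rho^2]$ gives $f(x)\le(1-\epsilon\rho^2)f_{\max}+C$. Now let $\rho\nearrow\varrho(x)$.
\qed

\section{Volume estimates for collapsed Ricci flows}\label{SectionVolume}

In this section and the next, $g(t)$, $-1\le t\le0$, is a Ricci flow on a closed manifold $M$, and $B=B(x_0,1)$ is a ball at time $0$.
We put $\tau=-t$, write a prime for $d/d\tau$, and consider only $0<\tau\le\frac12$.
At these times $R\ge-n$, by the maximum principle.

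Let $u=e^{-\phi}$ be a positive solution of the conjugate heat equation $\partial_\tau u=\triangle u-Ru$ for $0<\tau\le\frac12$, with $\int u=1$. Define
\[
H(u)=\int\phi\,u,\qquad\FF(u)=\int\big(|\nabla\phi|^2+R\big)u,\qquad T(u)=\Ric+\nabla^2\phi.
\]

\begin{lemma}[Integral identities]\label{LemmaIdentities}
For any such $u$,
\begin{gather}
H'=\FF,\qquad|2\tau\FF|\le n,\qquad\tau\int|\nabla\phi|^2u\le n, \label{IneqFirstOrder}\\
\int\big|2\tau T-\tfrac12g\big|^2u\;=\;\frac n4-\tau\,(2\tau\FF)', \label{EqnSphere}\\
\int_\tau^{2\tau}s^2\int\big(|\nabla^2\phi|^2+|\nabla\phi|^4\big)u\;\frac{ds}{s}\;\le\;C\qquad(\tau\le\tfrac14). \label{IneqSecondOrder}
\end{gather}
\end{lemma}
\Pf
The identity $H'=\FF$ is a direct computation.
Perelman's formula \cite{Per} reads $\FF'=-2\int|T|^2u$.
Integration by parts gives $\int(\tr T)\,u=\FF$, and (\ref{EqnSphere}) follows on expanding the square.
It also follows that $\FF'\le-\frac2n\FF^2$, so $\FF\le\frac n{2\tau}$.
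With $R\ge-n$ this gives the rest of (\ref{IneqFirstOrder}).

For (\ref{IneqSecondOrder}) we argue as in \cite{Bam2}.
We have $(\int Ru)'=-2\int|\Ric|^2u$, and both $\int Ru$ and $\FF$ lie in $[-n,\frac n{2\tau}]$.
So the integrals of $|\Ric|^2u$ and $|T|^2u$ over $M\times[\tau,2\tau]$ are at most $C/\tau$, and the same then holds for $|\nabla^2\phi|^2u$.
Finally
\[
\int|\nabla\phi|^4u=\int\Div\big(|\nabla\phi|^2\nabla\phi\big)u\le C\int|\nabla^2\phi|\,|\nabla\phi|^2u,
\]
which gives $\int|\nabla\phi|^4u\le C\int|\nabla^2\phi|^2u$.
\qed

Let $K_x=e^{-\phi_x}$ be the conjugate heat kernel based at $(x,0)$, and let $\nu_x=K_x\,dV$ at time $-\tau$.
The pointed Nash entropy
\[
\NN_x(\tau)=H(K_x)-\frac n2\log(4\pi e\tau)
\]
tends to $0$ as $\tau\to0$, and by (\ref{IneqFirstOrder})
\begin{equation}
-n/\tau\;\le\;\NN_x'\;\le\;0. \label{IneqNash}
\end{equation}
The Poincar\'e inequality of Hein and Naber \cite{HN} bounds the $\nu_x$-variance of a function $h$ by $2\tau\int|\nabla h|^2d\nu_x$. Thus
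\begin{equation}
\int\big(\phi_x-H(K_x)\big)^2d\nu_x\le2n. \label{IneqVariance}
\end{equation}

Now fix a probability measure $\mu$ on $B$.
The mixture $\bar K=e^{-\bar\phi}=\int K_x\,d\mu(x)$ is another solution to which lemma \ref{LemmaIdentities} applies.
Put $\bar\nu=\bar K\,dV$.
For each $\tau$ let $\PP$ be the probability measure $d\nu_x(y)\,d\mu(x)$ on pairs $(x,y)$, with expectation $\EE$.
Conditional expectation given $y$ is
\[
\EE_y\,h=\int h(x,y)\,\frac{K_x(y)}{\bar K(y)}\,d\mu(x).
\]
The {\it mutual information} of $x$ and $y$ is
\[
I(\tau)=\EE\log\frac{K_x(y)}{\bar K(y)}=H(\bar K)-\int H(K_x)\,d\mu(x).
\]
This is the relative entropy $D(\PP\,\|\,\mu\otimes\bar\nu)$.
One may think of $e^{I(\tau)}$ as the number of balls of radius $\sqrt\tau$ over which $\mu$ is spread.

\begin{lemma}[Information and volume]\label{LemmaInfo}
We have $I(\tau)\le\frac1{4\tau}$.
If $\mu$ is the normalized time-$0$ volume of a set $E\subset B$, then
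\[
\Vol E\le C\,\tau^{n/2}e^{I(\tau)}.
\]
In particular $\Vol B\le C$.
\end{lemma}
\Pf
The first claim comes from the log-Harnack inequality (cf.\ \cite{Wang}), whose proof we recall.
Let $P_t$ be the heat flow from time $t$ to time $0$.
Bochner's formula gives $|\nabla P_th|^2\le P_t|\nabla h|^2$.
Given $x\in B$, let $u$ solve the heat equation with $u=K_x/K_{x_0}$ at time $-\tau$.
Let $z(t)$, $-\tau\le t\le0$, be a path from $x$ to $x_0$ with $g(0)$-speed at most $1/\tau$.
Put
\[
k(t)=\big(P_t\log u(t)\big)(z(t)),\qquad a(t)^2=\big(P_t|\nabla\log u(t)|^2\big)(z(t)).
\]
Then $k(-\tau)=D(\nu_x\|\nu_{x_0})$, $k(0)=0$, and $dk/dt\ge a^2-a/\tau\ge-1/(4\tau^2)$.
So $D(\nu_x\|\nu_{x_0})\le\frac1{4\tau}$, and
\[
I=\int D(\nu_x\|\nu_{x_0})\,d\mu(x)-D(\bar\nu\|\nu_{x_0})\le\frac1{4\tau}.
\]

Since $R\ge-n$, the integral of $K_x(y)$ in $x$ is at most $e^{n\tau}$.
If $\mu$ is normalized volume on $E$, this gives $\bar K\le e^{n/2}/\Vol E$, so $H(\bar K)\ge\log\Vol E-\frac n2$.
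Also $H(K_x)\le\frac n2\log(4\pi e\tau)$, because $\NN_x\le0$.
Subtracting gives the second claim.
\qed

Put $\xi_x=d\phi_x-d\bar\phi$, and define a nonnegative symmetric tensor at time $-\tau$ by
\[
G(y)=2\tau\,\EE_y\big[\xi_x\otimes\xi_x\big].
\]
Differentiating the definition of $\bar K$ twice gives
\begin{equation}
d\bar\phi=\EE_y\,d\phi_x,\qquad\nabla^2\bar\phi=\EE_y\nabla^2\phi_x-\EE_y\big[\xi_x\otimes\xi_x\big]. \label{EqnMixture}
\end{equation}
In $-I'=\int\FF(K_x)\,d\mu-\FF(\bar K)$ the scalar curvature terms cancel, and what remains is $\EE|d\phi_x|^2-\EE|d\bar\phi|^2=\EE|\xi_x|^2$. Thus
\begin{equation}
-2\tau I'=\EE\tr G. \label{EqnDerivative}
\end{equation}
So $\EE\tr G$ plays the role of the dimension of $\mu$ at scale $\sqrt\tau$.
We bound it by estimating first the norm of $G$ and then its least eigenvalue $\lambda_{\min}(G)$.

\begin{proposition}[$L^2$ bounds on $G$]\label{PropL2}
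If $0<\tau_1<\tau_2\le\frac12$, then
\[
\int_{\tau_1}^{\tau_2}\EE|G|^2\,\frac{d\tau}\tau\;\le\;n\log\frac{\tau_2}{\tau_1}+8n.
\]
\end{proposition}
\Pf
By (\ref{EqnMixture}),
\[
G=\EE_y\big[2\tau T(K_x)-\tfrac12g\big]-\big(2\tau T(\bar K)-\tfrac12g\big),
\]
the Ricci terms having cancelled. By Jensen's inequality,
\[
\EE|G|^2\le2\,\EE\big|2\tau T(K_x)-\tfrac12g\big|^2+2\,\EE\big|2\tau T(\bar K)-\tfrac12g\big|^2.
\]
By (\ref{EqnSphere}) and (\ref{IneqFirstOrder}), the integral of each expectation on the right against $d\tau/\tau$ is at most $\frac n4\log(\tau_2/\tau_1)+2n$.
\qed

\begin{proposition}[Collapse lowers the rank]\label{PropRank}
Let $Y\ge4$ and $\tau\le\frac14$. If $\NN_x(\tau)\le-Y$ for $\mu$-almost every $x$, then
\[
\int_\tau^{2\tau}\EE\,\lambda_{\min}(G)\,\frac{ds}s\;\le\;\frac CY.
\]
\end{proposition}
\Pf
For $s\in[\tau,2\tau]$ define $b=b(s)\ge1$ by
\[
b^2=1+s^2\,\EE\big(|\nabla^2\phi_x|^2+|\nabla^2\bar\phi|^2+|\nabla\phi_x|^4+|\nabla\bar\phi|^4\big).
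\]
By (\ref{IneqSecondOrder}) we have $\int_\tau^{2\tau}b\,ds/s\le C$, so it is enough to show $\EE\lambda_{\min}(G)\le Cb/Y$ for each $s$.
Fix $s$, and rescale so that $s=1$.
By (\ref{IneqNash}), $H(K_x)\le C-Y$ for almost every $x$.

First we truncate.
Put $L=Y/4$, and fix a smooth $\eta:\RR\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Let
\[
\chi_x=\eta\left(\frac{|\xi_x|^2}{L^2}\right)\eta\left(\frac{\phi_x-H(K_x)}{L}\right).
\]
On $\supp\chi_x$ we have $K_x\ge ce^{Y/2}$, while $K_x$ has integral $1$. Hence
\begin{equation}
\begin{gathered}
\Vol(\supp\chi_x)\le Ce^{-Y/2},\qquad|\xi_x|\le2L\ \text{ on }\supp\chi_x,\\
|\nabla\chi_x|\le C\big(|\nabla\xi_x|+|\nabla\phi_x|\big).
\end{gathered}\label{IneqCutoff}
\end{equation}
By (\ref{IneqFirstOrder}), (\ref{IneqVariance}) and Chebyshev's inequality, $\PP(\chi_x\ne1)\le C/L^2$.
With $G_\chi=\EE_y[\chi_x\,\xi_x\otimes\xi_x]$ we have
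\[
\tfrac12\lambda_{\min}(G)\le(\det G_\chi)^{1/n}+\EE_y\big[(1-\chi_x)|\xi_x|^2\big].
\]
Since $\EE|\xi_x|^4\le Cb^2$, the Jensen and Cauchy-Schwarz inequalities give
\begin{equation}
\tfrac12\,\EE\lambda_{\min}(G)\le(\EE\det G_\chi)^{1/n}+Cb/L. \label{IneqTruncation}
\end{equation}

Next we write the determinant in terms of Jacobians.
For points $x_1,\dots,x_n$ put
\begin{gather*}
\Phi=(\phi_{x_1}-\bar\phi,\dots,\phi_{x_n}-\bar\phi):M\to\RR^n,\qquad\omega=\Phi^*dz=\xi_{x_1}\wedge\dots\wedge\xi_{x_n},\\
\chi=\chi_{x_1}\cdots\chi_{x_n},\qquad w=\bar K^{1-n}K_{x_1}\cdots K_{x_n},
\end{gather*}
where $dz$ is the volume form of $\RR^n$. The Cauchy-Binet formula gives
\begin{equation}
n!\;\EE\det G_\chi=\int\left(\int_M\chi\,|\omega|^2\,w\,dV\right)d\mu(x_1)\cdots d\mu(x_n). \label{EqnCauchyBinet}
\end{equation}

Fix $x_1,\dots,x_n$.
By the area formula and (\ref{IneqCutoff}), the compact set $\Phi(\supp\chi)$ has Lebesgue measure at most $CL^ne^{-Y/2}$.
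Choose a smooth compactly supported $\theta:\RR^n\to[0,1]$ that equals $1$ on this set and whose support has measure at most $2CL^ne^{-Y/2}$.
Let $Z$ be the gradient of the Newtonian potential of $\theta$, so $\Div Z=\theta$.
The integral of $|z|^{1-n}$ over a set of given measure is largest for a ball about the origin, so
\[
|Z|\le C\,|\supp\theta|^{1/n}\le CLe^{-Y/(2n)}.
\]
On $\supp\chi$, the $(n-1)$-form $\alpha=\Phi^*(i_Z\,dz)$ therefore satisfies $d\alpha=\omega$ and $|\alpha|\le CL^ne^{-Y/(2n)}$.
We integrate by parts, and use (\ref{IneqCutoff}) together with $d\log w=(n-1)d\bar\phi-\sum_id\phi_{x_i}$:
\begin{align*}
\int_M\chi|\omega|^2w\,dV&=\int_M\big\langle\alpha,\,d^*(\chi w\,\omega)\big\rangle\,dV\\
&\le CL^{2n}e^{-Y/(2n)}\sum_{i=1}^n\int_M\big(|\nabla\xi_{x_i}|+|\nabla\phi_{x_i}|+|\nabla\bar\phi|\big)w\,dV.
\end{align*}
Under the probability measure $w\,dV(y)\,d\mu(x_1)\cdots d\mu(x_n)$, each pair $(x_i,y)$ has law $\PP$.
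So (\ref{EqnCauchyBinet}) gives $\EE\det G_\chi\le CL^{2n}e^{-Y/(2n)}\,b$.
Inserting this in (\ref{IneqTruncation}),
\[
\EE\lambda_{\min}(G)\le CY^2e^{-Y/(2n^2)}b^{1/n}+Cb/Y\le Cb/Y.
\]
\qed

Since $n-1<\sqrt{n(n-1)}<n-\frac12$, we can fix dimensional constants with
\[
\sqrt{n(n-1)}<\beta_0<\beta<n-\tfrac12,\qquad\gamma=n-\beta\in\big(\tfrac12,1\big).
\]
We call the numbers $2^{-j}$, $j\ge1$, {\it dyadic}.

\begin{theorem}[Collapse lowers the dimension]\label{ThmDimension}
There is a constant $Y=Y(n)$ with the following property.
If $\sigma$ is dyadic and $\NN_x(\sigma^2)\le-Y$ for $\mu$-almost every $x$, then
\begin{equation}
I(\sigma^2)\le\beta_0\log\frac1\sigma+C. \label{IneqDimension}
\end{equation}
Consequently $\Vol\{x\in B:\NN_x(\sigma^2)\le-Y\}\le C\sigma^\gamma$ at time $0$.
\end{theorem}
\Pf
Applying Cauchy-Schwarz to the largest $n-1$ eigenvalues gives
\[
\tr G\le\sqrt{n-1}\,|G|+\lambda_{\min}(G).
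\]
Put $l=\log\frac1{2\sigma^2}$.
The interval $[\sigma^2,\frac12]$ splits into $l/\log2$ intervals of the form $[\tau,2\tau]$, and proposition \ref{PropRank} applies on each because $\NN_x$ is nonincreasing.
By (\ref{EqnDerivative}) and proposition \ref{PropL2},
\begin{align*}
2I(\sigma^2)-2I(\tfrac12)=\int_{\sigma^2}^{1/2}\EE\tr G\,\frac{d\tau}\tau
&\le\sqrt{n-1}\,\sqrt{l\,(nl+8n)}+\frac{Cl}Y\\
&\le\sqrt{n(n-1)}\,(l+4)+\frac{Cl}Y.
\end{align*}
Choose $Y\ge4$ so that $\sqrt{n(n-1)}+C/Y\le\beta_0$.
Since $I(\frac12)\le\frac12$, we get (\ref{IneqDimension}).
The volume bound then follows from lemma \ref{LemmaInfo}, with $\mu$ the normalized volume of the set in question.
\qed

\section{Parabolic Regularity}\label{SectionRegularity}

Here we prove theorem \ref{ThmFlow}.
At each point there is a scale above which the flow is collapsed and below which it is not.
Above that scale we have theorem \ref{ThmDimension}. Below it we use Bamler's results, which we now state.

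Let $\nu_{x,t;s}$ be the conjugate heat kernel measure at time $s$ based at $(x,t)$, and let $W_1$ be the Wasserstein distance in the metric of that time.
The neighborhood $P^*(x',0;s)$ consists of the points $(x,t)$ with $-s^2\le t\le0$ and $W_1(\nu_{x',0;-s^2},\nu_{x,t;-s^2})<s$.
The curvature radius $r_{\Rm}(x,t)$ is the supremum of those $s$ for which $|\Rm|\le s^{-2}$ on $B_{g(t)}(x,s)\times([t-s^2,t+s^2]\cap[-1,0])$.

\begin{itemize}
\item[{\it i})] The $W_1$-distance between two conjugate heat flows does not increase backward in time.
Also $\iint\dist^2d\nu_{x,0;-\tau}\,d\nu_{x,0;-\tau}\le H_n\tau$, where $H_n=\frac{(n-1)\pi^2}2+4$ (\cite{Bam1}, lemma 2.7 and corollaries 3.7, 3.8).
\item[{\it ii})] If $s\le1$ and $R\le s^{-2}$ on $B(x,s)$ at time $0$, then $\Vol B(x,s)\ge ce^{\NN_x(s^2)}s^n$ (\cite{Bam1}, theorem 6.1).
\item[{\it iii})] If $s\le1$ and $r_{\Rm}(x,0)>s$, then $W_1(\nu_{x,0;-s^2},\delta_x)\le Cs$ (\cite{Bam1}, proposition 9.5).
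\item[{\it iv})] If $2s^2\le1$ and $\NN_{x'}(s^2)\ge-Y'$, then
\[
\iint_{P^*(x',0;s)}r_{\Rm}^{-3}\,dV\,dt\le C(n,Y')\,s^{n-1}
\]
(\cite{Bam2}, theorems 2.25 and 2.28, where any exponent below 4 is allowed).
\end{itemize}

Keep $Y$ from theorem \ref{ThmDimension}, and fix $A=A(n)$ so large that
\begin{equation}
1-H_n/A^2\ge\beta_0/\beta. \label{IneqChoiceOfA}
\end{equation}
The next lemma restates ({\it iv}) on a time slice.

\begin{lemma}[Noncollapsed scales]\label{LemmaNoncollapsed}
There are dimensional constants $c_0>0$ and $\sigma_0$, with $\sigma_0$ dyadic, for which the following holds.
Let $\sigma\le\sigma_0$ and $\rho\le c_0\sigma$.
Suppose all points $x,x'$ of a measurable set $E\subset M$ satisfy
\[
\NN_x(\sigma^2/4)\ge-Y,\qquad\varrho(x)\le\rho,\qquad W_1(\nu_{x,0;-\sigma^2},\nu_{x',0;-\sigma^2})\le2A\sigma,
\]
where $\varrho$ is taken at time $0$. Then $\Vol E\le C\rho\,\sigma^{n-1}$ at time $0$.
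\end{lemma}
\Pf
Let $x\in E$, and suppose $r_{\Rm}(x,0)>s$ for some $s\le\sigma/2$.
Then ({\it ii}), applied on a ball smaller by a dimensional factor, gives $\Vol B(x,s)\ge cs^n$.
The injectivity radius estimate of \cite{CGT} then gives $\varrho(x)\ge cs$.
So if $c_0$ is small, we have $r_{\Rm}(x,0)\le C\rho\le\sigma/2$ on $E$.
For dyadic $\lambda\le C\rho$ put
\[
E^\lambda=\{x\in E\;:\;\lambda<r_{\Rm}(x,0)\le2\lambda\}.
\]
These sets cover $E$.

Let $x\in E^\lambda$ and $-\lambda^2\le t\le0$. We claim $r_{\Rm}(x,t)\le C\lambda$.
Indeed, suppose $r_{\Rm}(x,t)>s$, with $s$ a large dimensional multiple of $\lambda$.
Then lengths in $g(t)$ and $g(0)$ agree up to a factor 2 on $B_{g(t)}(x,s)$, so this ball contains $B_{g(0)}(x,s/2)$.
This gives $r_{\Rm}(x,0)\ge s/2>2\lambda$, a contradiction.

Fix $x'\in E$. By ({\it i}), ({\it iii}) and the triangle inequality, for $\sigma\le s\le1$ we have
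\[
W_1(\nu_{x',0;-s^2},\nu_{x,t;-s^2})\le2A\sigma+W_1(\nu_{x,0;t},\delta_x)\le2A\sigma+C\lambda.
\]
So $E^\lambda\times[-\lambda^2,0]\subset P^*(x',0;s)$, where now $s$ is a fixed dimensional multiple of $\sigma$.
We choose $\sigma_0$ so that $2s^2\le1$.
By (\ref{IneqNash}), $\NN_{x'}(s^2)\ge-Y-C$.
Since $R\ge-n$, we have $dV_{g(t)}\ge c\,dV_{g(0)}$ for $-\lambda^2\le t\le0$.
Thus ({\it iv}) gives
\[
c\,\lambda^{-3}\cdot\lambda^2\cdot\Vol E^\lambda\le C\sigma^{n-1}.
\]
Summing over $\lambda$ proves the lemma.
\qed

We join the two ranges of scales by a form of Fano's inequality (cf.\ \cite{CT}).

\begin{lemma}\label{LemmaFano}
Let $\sigma\le\sigma_0$ and $\rho\le c_0\sigma$.
Let $E\subset B$ be a set of positive volume on which $\NN_x(\sigma^2/4)\ge-Y$ and $\varrho(x)\le\rho$, and let $\mu$ be normalized volume on $E$. Then
\[
\Vol E\le C\rho\,\sigma^{n-1}\exp\left(\frac\beta{\beta_0}\,I(\sigma^2)\right).
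\]
\end{lemma}
\Pf
Work at $\tau=\sigma^2$, and consider the event
\[
\mathcal A=\{(x,y)\in E\times M\;:\;W_1(\nu_x,\delta_y)\le A\sigma\}.
\]
Put $a=\PP(\mathcal A)$ and $a'=(\mu\otimes\bar\nu)(\mathcal A)$.
By ({\it i}), $\EE\,W_1(\nu_x,\delta_y)^2\le H_n\sigma^2$, so $a\ge\beta_0/\beta$ by (\ref{IneqChoiceOfA}).
For each $y$, the set of $x$ with $(x,y)\in\mathcal A$ satisfies the hypotheses of lemma \ref{LemmaNoncollapsed}.
So $a'\le C\rho\,\sigma^{n-1}/\Vol E$.
Relative entropy does not increase on restriction to a partition, and therefore
\[
I(\sigma^2)\ge a\log\frac a{a'}+(1-a)\log\frac{1-a}{1-a'}\ge\frac{\beta_0}\beta\log\frac1{a'}-\log2.
\]
Substituting the bound on $a'$ gives the result.
\qed

\noindent{\sl Proof of theorem \ref{ThmFlow}}\\
\indent The first inequality holds because $|\Rm|\le\varrho^{-2}$.
For the second we may take $r=1$ and $t_0=0$.
Since $\Vol B\le C$ and $\gamma>\frac12$, it is enough to prove
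\begin{equation}
\Vol\{x\in B\;:\;\varrho(x)\le\rho\}\le C\rho^\gamma \label{IneqDistribution}
\end{equation}
for $\rho=c_0\sigma_1$, where $\sigma_1<\sigma_0$ is dyadic.

For $x\in B$ let $\sigma(x)$ be the least dyadic $\sigma\le\sigma_0$ with $\NN_x(\sigma^2)\le-Y$, and put $\sigma(x)=\sigma_0$ if there is none.
This is well defined because $\NN_x(\tau)\to0$ as $\tau\to0$.
In either case $\NN_x(\sigma(x)^2/4)>-Y$.

The points with $\sigma(x)\le\sigma_1$ satisfy $\NN_x(\sigma_1^2)\le-Y$.
By theorem \ref{ThmDimension} they have total volume at most $C\rho^\gamma$.

For dyadic $\sigma\in(\sigma_1,\sigma_0]$ let $E_\sigma$ be the set of $x\in B$ with $\sigma(x)=\sigma$ and $\varrho(x)\le\rho$.
If it has positive volume, let $\mu$ be normalized volume on it.
Then (\ref{IneqDimension}) holds, by theorem \ref{ThmDimension} if $\sigma<\sigma_0$ and by lemma \ref{LemmaInfo} if $\sigma=\sigma_0$.
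Lemma \ref{LemmaFano} gives
\[
\Vol E_\sigma\le C\rho\,\sigma^{n-1}\sigma^{-\beta}=C\rho\,\sigma^{\gamma-1}.
\]
Since $\gamma<1$, the sum over dyadic $\sigma>\sigma_1$ is at most $C\rho\,\sigma_1^{\gamma-1}\le C\rho^\gamma$.
This proves (\ref{IneqDistribution}).
\qed

\section{Convergence}\label{SectionConvergence}

We return to solitons.

\medskip
\noindent{\sl Proof of theorem \ref{ThmMyers}}\\
\indent Put $m=r\sqrt{f_{\max}}$.
Because $\sqrt f$ is $\frac12$-Lipschitz, on $B(q,r)$ we have
\[
f_{\max}-f\le2\sqrt{f_{\max}}\,\big(\sqrt{f_{\max}}-\sqrt f\big)\le m.
\]
Lemma \ref{LemmaScale} then gives $\varrho^2\le Cr^2(1+m)/m^2$ on this ball. Hence
\[
\min(\varrho,r)\le C\,r\,m^{-1/2}\qquad\text{on }B(q,r),
\]
an inequality that is trivial when $m\le1$.
The flow generated by the soliton exists on $[-r^2,0]$, so theorem \ref{ThmFlow} applies and gives
\[
r^{-1/2}\,m^{1/4}\,\Vol B(q,r)\le Cr^{n-\frac12}.
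\]
That is, $r\sqrt{f_{\max}}\le C\,(\VR B(q,r))^{-4}$.
The diameter bound follows from (\ref{IneqDiam}).
\qed

\noindent{\sl Proof of corollary \ref{CorInj}}\\
\indent For $r=\frac12\inj\SSS$, Croke's inequality \cite{Croke} gives $\VR B(q,r)\ge c$, and the first claim follows.
For the second take $r=2\diam\SSS$, so that $B(q,r)=\SSS$.
\qed

\noindent{\sl Proof of theorem \ref{ThmConvergence}}\\
\indent By theorem \ref{ThmMyers} and (\ref{EqnAux}), solitons in $\mathfrak S^n(v)$ satisfy
\begin{equation}
\diam\SSS\le Cv^{-4},\qquad R+|\nabla f|^2=f\le Cv^{-8}. \label{IneqAllBounds}
\end{equation}
Since also $\Vol\SSS\ge v$, the entropy $\log\int(4\pi)^{-n/2}e^{-f}$ is bounded below in terms of $n$ and $v$.
By \cite{LLW} \cite{HLW}, shrinking solitons with entropy bounded below, pointed at minima of $f$, subconverge in the pointed Gromov-Hausdorff topology.
The limit is a smooth $n$-dimensional shrinking soliton off a closed set of codimension at least 4, and the convergence is smooth there.
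When $n=4$ the limit is an orbifold with isolated singular points \cite{HM2}.
By (\ref{IneqAllBounds}) our limits are compact, so in dimension 4 the singular points are finite in number.

For the remaining claims we use the conformal metric $\tilde g=e^{-2f/(n-2)}g$, as in \cite{ZZ}.
Equations (\ref{EqnSoliton}) and (\ref{EqnAux}) give
\[
(n-2)\Ric_{\tilde g}=df\otimes df+(n-1-f)\,g.
\]
So whenever $f$ is uniformly bounded, $\tilde g$ is uniformly equivalent to $g$ and has uniformly bounded Ricci curvature.
On $\mathfrak S^4(v)$ the metrics $\tilde g$ therefore have bounded Ricci curvature, bounded diameter, and volume bounded below.
Cheeger and Naber \cite{CN} proved that closed 4-manifolds with these three bounds have finitely many diffeomorphism types.

Finally, suppose $\diam\SSS\le D$ and $\Vol\SSS\ge V$.
Then $f$ is bounded, by (\ref{IneqDiam}), and Bishop-Gromov comparison for $\tilde g$ gives $\Vol B(q,1)\ge v(n,D,V)$.
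\qed

\end{document}
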